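# Pattern matching in principal permutation classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deciding whether one $\sigma$-avoiding permutation contains another is shown to be NP-complete whenever $\sigma$ has length at least four, settling the five cases left open by Jelínek, Opler and Pekárek. Counting the occurrences is shown to be #P-complete already for $\sigma=321$. Both proofs use staircases, inflated so as to confine every embedding, as the wiring of a planar network.

## 1. Introduction

Permutation pattern matching asks whether one permutation, the *pattern*, occurs inside another, the *text*. Bose, Buss and Lubiw [4] proved that this problem is NP-complete, but that the occurrences of a separable pattern can be found, and counted, in polynomial time. For a permutation class $\mathcal X$ we write $\mathcal X$-PPM for the problem in which both permutations lie in $\mathcal X$. The first classes for which one would like to know its complexity are the principal ones, $\mathrm{Av}(\sigma)$.

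The members of $\mathrm{Av}(231)$ are separable, so that case is easy. Guillemot and Vialette [6] gave a polynomial algorithm for $\mathrm{Av}(321)$. Albert, Lackner, Lackner and Vatter [2] gave a faster one, and extended it to the skew-merged permutations, which are the unions of an increasing and a decreasing sequence. Their starting point was a theorem of Albert, Atkinson, Brignall, Ruškuc, Smith and West [1]: the embeddings of a rigid pattern in a $321$-avoiding text form a distributive lattice.

The first hard case, $\sigma=4321$, was found by Jelínek and Kynčl [7]. Jelínek, Opler and Pekárek [8] then proved NP-completeness for every $\sigma$ of length at least four, except those symmetric to
$$3412,\quad 3142,\quad 4213,\quad 4123\quad\text{or}\quad 41352 .$$
The exceptions were still recorded as open in 2026 [10]. Our main result is that all five are NP-complete. Thus, unless $\mathrm P=\mathrm{NP}$, the problem $\mathrm{Av}(\sigma)$-PPM is polynomial exactly when $|\sigma|\le3$. We also classify the counting problem for every $\sigma$, and find that the boundary lies elsewhere.

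We take two ideas from [1]. The first is the staircase, a sequence of monotone blocks in which neighbouring blocks interleave freely and all other relationships are fixed. The second is that embeddings become manageable once each point of the pattern is confined to a monotone part of the text. The use of staircases and spirals to carry truth values, and of long monotone sequences as anchors, is due to [7]. The reduction of [8] needs a long path of blocks of which a positive proportion are not monotone. In ours the non-monotone pieces occur only at the ends of the wires. Monotone staircases can rotate the loose ends of those wires cyclically, and that is enough to assemble any planar graph.

The paper is arranged as follows.

- **Section 2** defines networks, confines their embeddings, and proves two lemmas on adding staircases to a permutation.
- **Section 3** proves the main result, treating descending staircases first and spirals second.
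- **Section 4** describes the embeddings associated with a generic staircase and deduces the classification for counting.
- **Section 5** discusses what remains open.

## 2. Preliminaries

We identify a permutation with its set of points, ordered from left to right by position and from bottom to top by value. An *embedding* of $\pi$ in $\tau$ is a map preserving both orders, and $\mathrm{Av}(B)$ is the class of permutations in which no member of $B$ embeds. Reversal, complementation and inversion generate eight *symmetries*, none of which affects the complexity of our problems. We write $\iota_m$ for the increasing permutation of length $m$, and $\oplus$ and $\ominus$ for direct and skew sums. To *inflate* a point is to replace it by a small copy of some permutation.

A *cell* is a permutation of one of the forms
$$\iota_m\ \ (\textit{blank}),\qquad 1\oplus\iota_m\oplus1\ \ (\textit{plain}),\qquad 21\oplus\iota_m\oplus 1\ \ (\textit{forked}),$$
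with $m\ge2$, or the reverse of one of these. The displayed $\iota_m$ is its *core*, and its other points are its *tips*. The *direction* of a cell, increasing or decreasing, is that of its core. The core together with any one tip is monotone.

A *network* consists of a permutation, called its *skeleton*, a cell for each point of the skeleton, and a set of *links*. A *horizontal link* joins two non-blank cells that are adjacent by position in the skeleton. A *vertical link* joins two that are adjacent by value. A network determines two permutations.

- Its *text* $\tau$ is obtained by inflating each point of the skeleton by its cell, and then making one exchange for each link. For a horizontal link, exchange the positions of the last point of the left cell and the first point of the right cell. For a vertical link, exchange the values of the highest point of the lower cell and the lowest point of the upper cell.
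- Its *pattern* $\pi$ is obtained by inflating each point by a monotone *run* in the direction of its cell. The run is one point longer than the core, except that for a blank cell the two have the same length.

The exchanged points are tips, and we call them *linked*. The exchanges in each coordinate are disjoint transpositions of neighbours, so linked tips are the only pairs whose relative order is changed. A *solution* of the network is a choice of one tip from each non-blank cell, no two of the chosen tips being linked.

**Example.** Take the skeleton $12$, with an increasing plain cell followed by a decreasing one, cores of length two, and a horizontal link. The text is $12384765$, the pattern is $123654$, and the linked tips are $4$ and $8$.

Two cells form a *bond* if they are adjacent both by position and by value, and either are both increasing and form a $12$ in the skeleton, or are both decreasing and form a $21$. A network is *taut* if no non-blank cell belongs to a bond. Tautness does for us what rigidity does in [1].

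**Lemma 1.** *Suppose that a taut network has $k$ cells, all with cores of length at least $4k+1$. Then every embedding of $\pi$ in $\tau$ maps the run of each non-blank cell into that cell. Consequently $\pi$ embeds in $\tau$ if and only if the network has a solution.*

*Proof.* Let $f$ be an embedding. Each cell is at most two points longer than its run, so $|\tau|-|\pi|\le2k$. Hence $f$ takes the point in position $p$ to a position between $p$ and $p+2k$.

Suppose that the run of a cell $C$ begins in position $s+1$. Its core, of length $m$, occupies positions $s+e+1,\dots,s+e+m$ of $\tau$, for some $e$ with $0\le e\le 2(k-1)+2$. Call the point of $\pi$ in position $s+2k+1$ the *anchor* of $C$. It belongs to the run of $C$, and its image has position between $s+2k+1$ and $s+4k+1$. So every anchor is mapped into the core of its own cell.

Now let $x$ belong to the run of a non-blank cell $C$, and suppose that $f(x)$ lies in a different cell $C'$. Recall that no exchange involves a core point. If a third cell lay between $C$ and $C'$ in either order, then $x$ would be on one side of its anchor, and $f(x)$ on the other side of the image of that anchor. So $C$ and $C'$ are adjacent in both orders. Say that they form a $12$, the other case being symmetric.

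The point $f(x)$ forms a $12$ with the image of the anchor of $C$. Therefore $x$ forms a $12$ with that anchor, and $C$ is increasing. Likewise $x$ forms a $12$ with the anchor of $C'$, so $f(x)$ forms a $12$ with a core point of $C'$, and $C'$ is increasing. Thus $C$ and $C'$ form a bond, a contradiction.

The image of the run of a non-blank cell is too long to lie in the core, so it includes a tip. Two linked tips cannot both be used, since they are out of order. So an embedding yields a solution. Conversely, the cores together with the tips of a solution form a copy of $\pi$. ∎

**Observation 2.** *If every tip is linked, and no two linked cells form a bond, then the network is taut.*

*Proof.* Suppose that a non-blank cell $C$ forms a bond with $C'$. By symmetry let $C'$ lie above and to the right of $C$. Then $C$ is increasing, and has a tip above and to the right of its core. That tip can be linked only to the next cell to the right or the next cell above, and each of these is $C'$. So $C$ and $C'$ are linked, a contradiction. ∎

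The next two lemmas describe the effect of adding some blocks of a staircase to a permutation. In both, a *final segment* is taken by position, the added sequences may be empty, and relationships that are not specified are arbitrary.

**Lemma 3.** *Let $Q$ be a final segment of a permutation $\tau$. Add sequences $R$ and $N$, both below $\tau$ and to the right of $\tau\setminus Q$, with $R$ decreasing and $N$ to the right of $R$. Then any copy of $1423$ or $1432$ that uses a new point has its last three points in $Q\cup N$.*

*Proof.* The first point of the copy is its lowest, and so is new. The other three therefore lie to the right of $\tau\setminus Q$. None of them is in $R$, because no point lies below and to the left of a point of $R$. ∎

**Lemma 4.** *Let $Q$ be a decreasing final segment of $\tau\in\mathrm{Av}(2413,3412)$. Add, in turn,*

- *an increasing sequence $R_1$, above $\tau$ and to the right of $\tau\setminus Q$;*
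- *a decreasing sequence $R_2$, to the left of everything so far and above $\tau$;*
- *an increasing sequence $R_3$, below everything so far and to the left of $\tau\cup R_1$;*
- *a decreasing sequence $R_4$, to the right of everything so far and below $\tau\cup R_1\cup R_2$.*

*The result belongs to $\mathrm{Av}(2413,3412)$.*

*Proof.* A copy of $2413$ or $3412$ is a subsequence $pqrs$ in which $q$ is highest and $r$ is lowest. Suppose that one first appears when $R_i$ is added.

If $i=1$ then $q\in R_1$. If $i=2$ then $p\in R_2$, and again $q\in R_1$, since $q$ is above and to the right of $p$. In both cases all points below and to the right of $q$ belong to $Q$. So the increasing pair $rs$ lies in $Q$, which is impossible.

If $i=3$ then $r\in R_3$. If $i=4$ then $s\in R_4$, and again $r\in R_3$, since $r$ is below and to the left of $s$. In both cases all points above and to the left of $r$ belong to $R_2$. So the increasing pair $pq$ lies in $R_2$, which is also impossible. ∎

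## 3. The main result

This section is devoted to the following theorem.

**Theorem 5.** *The problem $\mathrm{Av}(\sigma)$-PPM is solvable in polynomial time if $|\sigma|\le3$, and is NP-complete otherwise. Moreover, $\mathrm{Av}(2413,3412)$-PPM is NP-complete.*

Three classes will account for all the open cases:
$$\mathcal A=\mathrm{Av}(2413,3412),\qquad \mathcal B=\mathrm{Av}(1423),\qquad \mathcal C=\mathrm{Av}(1432).$$
We build networks in these classes from pieces with loose ends. A *module* for one of the three classes is a network with a distinguished final segment of cells, its *legs*, subject to the following conditions.

1. The text lies in the class, and no two linked cells form a bond.
2. Each leg is a plain cell with exactly one link, which is vertical. Every tip of every other cell is linked.
3. The points of the legs together form a monotone sequence, the *port*. It is decreasing for $\mathcal A$ and $\mathcal B$, and increasing for $\mathcal C$.

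The remaining cells form the *body*. A leg *points up* or *points down* according as its unlinked tip is its highest or its lowest point. We list the legs from top to bottom. By Observation 2, a module without legs is taut.

Let $C$ be a plain cell with one unlinked tip. To *attach* a new plain cell to $C$ horizontally is to insert it next to $C$ by position, on the side of that tip, and link the two. Its place in the vertical order is specified separately. The unlinked tip of the new cell is on the same side, left or right, as that of $C$ was. Vertical attachment is defined in the same way, and preserves top and bottom. To *prolong* a leg is to attach a succession of cells, each to the one before, the last of which replaces it as a leg.

We need three operations, each of which must produce a module.

- **Stacking.** Given modules $M$ and $M'$, form one with exactly their cells and links, whose list of legs is that of $M$ followed by that of $M'$.
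- **Rotation.** Given a module with $r\ge2$ legs, prolong legs using $O(r)$ new cells so that the list is shifted cyclically by one place, each leg pointing the same way as before.
- **Fusion.** Given a module whose two leftmost legs point towards each other, link their unlinked tips to the two tips of one new plain cell. These two cells cease to be legs.

In the constructions below, nothing is inserted between two linked cells in the coordinate of their link, because legs have no horizontal links and attachments alternate between the two coordinates. Also, adding cells cannot create a bond between old ones. So only new links need to be checked for bonds.

**Proposition 6.** *The three operations can be carried out for $\mathcal B$ and for $\mathcal C$.*

*Proof.* To stack, put $M$ wholly above $M'$. From left to right place the body of $M$, the body of $M'$, and then the two ports, in the order that makes their union monotone. A forbidden pattern meeting both modules has its $1$ in $M'$ and its $4$ in $M$. The $4$ follows the $1$, so it lies in the new port, and hence so do the last two points. This is impossible, since those two points increase in $1423$ and decrease in $1432$.

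To fuse, insert a decreasing plain cell $R$ between the two legs by position and below all other cells, and link it to both. Apply Lemma 3, with $Q$ the old port and $N$ empty. A forbidden pattern would have its last three points in $Q$, which is again impossible. For $\mathcal C$, the new links join cells of opposite directions, so they are not bonds. For $\mathcal B$, the lower of the two legs points up, and is therefore linked to an old cell beneath it. That cell separates both legs from $R$ by value.

To rotate in $\mathcal B$, let $L$ be the first leg. Attach a decreasing cell $R$ to $L$ horizontally, below all other cells. Attach a decreasing cell $N$ to $R$ vertically, to the right of all other cells. Then $N$ is the new last leg, and it points the same way as $L$ did. If $Q$ is the old port then $Q\cup N$ is decreasing, so by Lemma 3 there is no $1423$. The second leg separates $L$ from $R$ by value, and $R$ from $N$ by position, so neither new link is a bond.

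For $\mathcal C$ we first describe a *flip* of the $j$ lowest legs $L_1,\dots,L_j$, numbered from left to right. Attach a decreasing cell $R_i$ horizontally to each $L_i$, so that $R_1,\dots,R_j$ form a decreasing sequence below all old cells. Attach an increasing cell $N_i$ vertically to each $R_i$. By position, place $N_j,\dots,N_1$ in that order, after all the $L_i$ and $R_i$ and before the remaining legs.

The $N_i$ form an increasing sequence $N$, and the new port is increasing. The union of $N$ and the old port consists of two increasing sequences, so by Lemma 3 there is no $1432$. All new links join cells of opposite directions. Thus the flip produces a module. It reverses the order of the $j$ legs, and reverses the way each one points, since the right tip of $L_i$ is at its top while that of $R_i$ is at its bottom.

Now perform flips with $j=1$, $r$ and $r-1$. Reading from the bottom, and using a bar for a leg that points the opposite way, the effect is
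$$(1,2,\dots,r)\to(\bar1,2,\dots,r)\to(\bar r,\dots,\bar2,1)\to(2,\dots,r,1).$$
This is a rotation. ∎

In $\mathcal A$ the descending staircase is replaced by one that winds around the module.

**Proposition 7.** *The three operations can be carried out for $\mathcal A$.*

*Proof.* To stack, put $M$ wholly above $M'$, and between the body and the port of $M'$ by position. The new port is decreasing. A forbidden pattern $pqrs$ meeting both modules has its highest point $q$ in $M$ and its lowest point $r$ in $M'$. Since $r$ follows $q$, the increasing pair $rs$ lies in the port of $M'$, which is impossible.

To fuse, insert an increasing plain cell between the two legs by position and above all other cells, and link it to both. Lemma 4 applies with this cell as $R_1$.

To rotate, prolong the first leg by attaching, in turn:

- an increasing cell horizontally, above everything;
- a decreasing cell vertically, to the left of everything;
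- an increasing cell horizontally, below everything;
- a decreasing cell vertically, to the right of everything.

These cells satisfy the hypotheses of Lemma 4, and the fourth is the new last leg. If the old leg pointed up, the successive unlinked tips are at the bottom left, bottom right, top right and top left of their cells, so the new leg points up. If it pointed down, each of these is replaced by its opposite.

In both constructions every new link joins cells of opposite directions, and so is not a bond. ∎

We next need modules from which to start. Let $I$ and $D$ denote increasing and decreasing plain cells, $F$ an increasing forked cell, and $O$ an increasing blank cell. In each arrangement below, link consecutive non-blank cells horizontally. The last column shows the resulting text, with the blank cells omitted and each core shown as one bold entry.

| Gadget | Arrangement | Text |
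|---|---|---|
| variable | $O\oplus I\oplus I\oplus D\oplus O$ | $1\ \mathbf2\ 4\ 3\ \mathbf5\ 9\ 6\ \mathbf8\ 7$ |
| 3-clause | $O\oplus I\oplus F\oplus D\oplus O$ | $1\ \mathbf2\ 5\ 3\ 4\ \mathbf6\ 10\ 7\ \mathbf9\ 8$ |
| 2-clause | $O\oplus I\oplus D\oplus O$ | $1\ \mathbf2\ 6\ 3\ \mathbf5\ 4$ |
| connector | $O\oplus(D\ominus I)\oplus O$ | $6\ \mathbf5\ 1\ 4\ \mathbf2\ 3$ |

For $\mathcal A$ these are the bodies of our four *gadgets*. For $\mathcal B$ and $\mathcal C$ we use their reverses. Give each non-blank cell one leg, linked to it vertically. The leg lies immediately below the cell in the first three gadgets, and immediately above it in the connector. Place the legs to the right of the body, with the direction and order required by condition 3. The legs of the connector point up, and all other legs point down.

**Proposition 8.** *For each of the three classes, the four gadgets are modules.*

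*Proof.* The four sequences in the table avoid $231$. A copy of $231$ using two points of one core would require an increasing core followed by a lower point, and there is none. Adding the blank summands cannot create a $231$. So the bodies avoid $231$ for $\mathcal A$, and avoid $132$ for $\mathcal B$ and $\mathcal C$.

The last two points of a forbidden pattern cannot both lie in the port, so its first three lie in the body. But those three form a $231$ in $2413$ and $3412$, and a $132$ in $1423$ and $1432$. Hence the text lies in the class.

Two linked cells of the body are separated in value by a leg, and a cell is separated in position from its leg by a blank cell. So no link is a bond. Conditions 2 and 3 hold by construction. ∎

A *wire* between tips $t$ and $t'$ is a sequence of plain cells, with tips $a_i,b_i$ for $1\le i\le\ell$, whose only links are
$$ta_1,\quad b_1a_2,\quad\dots,\quad b_{\ell-1}a_\ell,\quad b_\ell t'.$$
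The choices along a wire can be made without using two linked tips if and only if $t$ and $t'$ are not both chosen. Indeed, choosing $t$ forces every $b_i$ and so excludes $t'$. If $t$ is not chosen we may take every $a_i$, and if $t'$ is not chosen we may take every $b_i$.

In the variable and 3-clause gadgets, call the middle cell *principal*. In the 2-clause gadget, call $D$ principal. Every other non-blank cell is part of an unfinished wire. With the numbering of the table:

- in the variable gadget, the wire from tip $6$ ends in the first leg, and two wires from tip $4$ end in the other legs;
- in a clause gadget, one wire runs from each tip of the principal cell to a leg;
- the connector is a single length of wire with both ends loose.

We can now put the pieces together.

*Proof of Theorem 5.* Fix one of $\mathcal A$, $\mathcal B$ and $\mathcal C$. Membership in NP is clear. For hardness we use Lichtenstein's theorem [9] that satisfiability is NP-complete for formulas with at most three literals per clause whose variable–clause incidence graph is planar.

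As in [5], we may assume that each clause has two or three distinct variables, and that each variable occurs exactly three times, with both signs. To arrange this, first remove repeated literals, tautologies, unit clauses and variables occurring with only one sign. Then replace a variable having $d$ occurrences by variables $x_1,\dots,x_d$, in the cyclic order of those occurrences in a plane drawing, and add the clauses $\neg x_i\vee x_{i+1}$, with indices modulo $d$. Planarity and satisfiability are preserved.

*Joining two legs.* Suppose that two cyclically consecutive legs $L,L'$ of a module point down. Rotate until they are last, and stack the module on a connector with legs $U,U'$. The list now ends $L,L',U,U'$. Rotate until $L'$ and $U$ are the two leftmost legs, and fuse them. Then do the same with $L$ and $U'$. This *joins* the two unfinished wires into one, and preserves the cyclic order of the other legs and the way they point.

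*Assembling the network.* Fix a plane drawing of a component of the incidence graph, and a spanning tree of that component. Give each vertex its gadget, and match its legs, from top to bottom, with its half-edges in clockwise order. For a variable, begin with the occurrence whose sign appears only once.

Grow the tree one vertex at a time. We maintain a module whose legs correspond, in cyclic order, to the unjoined half-edges met in a clockwise walk around the current subtree. To add a vertex along an edge $e$, rotate until the leg for $e$ is last in the current module and first in the new gadget. Stack the two and join these legs. This preserves the correspondence.

When the tree is complete, the remaining edges are non-crossing arcs in the disc that is its complement on the sphere. So one of them has its two halves cyclically consecutive. Join the corresponding legs, and repeat until no legs remain. Finally, stack the modules obtained from the different components.

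For a formula of size $n$ we have used $O(n)$ joins and $O(n^2)$ rotations, so the network has $k=O(n^3)$ cells. It is taut. Nothing in the construction depends on the lengths of the cores, and we take them all to be $4k+1$. The text $\tau$ lies in our class. So does the pattern $\pi$, because it is contained in the text of the same network with every core one point longer. Both are computable in polynomial time.

*Correctness.* In each variable gadget, label tip $6$ with the truth value that falsifies the first occurrence. Label tip $4$ with the other value, which falsifies the other two occurrences. Every non-blank cell that is not principal lies on exactly one wire, and the wires correspond to occurrences of variables. The wire for an occurrence joins its tip in the clause to the truth value that falsifies it.

So the network has a solution exactly when we can choose a value for every variable, and a literal in every clause, with no chosen literal false. By Lemma 1, $\pi$ embeds in $\tau$ exactly when the formula is satisfiable. Thus pattern matching is NP-complete in each of $\mathcal A$, $\mathcal B$ and $\mathcal C$.

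*The classification.* Every permutation of length four is symmetric to one of
$$2413,\quad3412,\quad1423,\quad1432,\quad4321,\quad4312,\quad4231.$$
We have proved hardness for the first four, and it is proved for the last three in [8]. A longer $\sigma$ contains some $\rho$ of length four, and then $\mathrm{Av}(\rho)\subseteq\mathrm{Av}(\sigma)$. The cases with $|\sigma|\le3$ are polynomial by [4, 6]. ∎

## 4. Counting embeddings in a generic staircase

If every cell of a network is plain, Lemma 1 confines each point of the pattern to a monotone part of the text. This is the situation in which [1] obtains a distributive lattice of embeddings. A least element of such a lattice is easy to find [2]. We show that its size is hard to compute.

We use the generic staircases of [1], with a slightly different convention for the interleaving, and also a spiral version. Let $d_0,d_1,d_2,\dots$ be one of the periodic sequences of directions
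$$\text{up, right, up, right},\dots\qquad\text{or}\qquad\text{down, right, up, left},\dots,$$
which we call *straight* and *spiral* respectively. For $\ell,b\ge2$, form a skeleton from $\ell$ blocks, block $i$ consisting of points $c(i,1),\dots,c(i,b)$, as follows.

- As $t$ increases, $c(i,t)$ advances in both directions $d_{i-1}$ and $d_i$.
- Block $i$ lies beyond all earlier blocks in direction $d_i$.
- In direction $d_i$, blocks $i$ and $i+1$ alternate in the order
$$c(i,1),\ c(i+1,1),\ c(i,2),\ c(i+1,2),\ \dots,\ c(i,b),\ c(i+1,b).$$

Make each point a plain cell with the direction of its block. Its *front* tip is the one further in the direction of advance, and the other is its *back* tip. A *staircase network* has any set of links of the forms
$$c(i,t)\to c(i+1,t),\qquad c(i+1,t)\to c(i,t+1).$$
A link $C\to C'$ joins the front tip of $C$ to the back tip of $C'$. The quantity $i+2t$ increases along every arrow, so the arrows generate a partial order $P$ on the cells.

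**Observation 9.** *A staircase network is taut. In the straight case its text and pattern avoid $321$. In the spiral case they are skew-merged and avoid $2413$.*

*Proof.* Two cells of one block are separated by a cell of a neighbouring block. If $j\ge i+2$, then $c(j-1,1)$ separates block $i$ from block $j$ in direction $d_{j-1}$. Consecutive blocks of a spiral have opposite directions. In consecutive blocks of a straight staircase, only $c(i,b)$ and $c(i+1,1)$ can be adjacent in direction $d_{i+1}$, and these increasing cells form a $21$. So there are no bonds.

Block $i+2$ lies beyond blocks $1,\dots,i$ in both of its directions of advance, and links join only blocks of opposite parity. Hence the odd blocks form one monotone sequence in the text, and the even blocks another. Both sequences increase in the straight case. In the spiral case one decreases and the other increases, and repeated use of Lemma 4 excludes $2413$. As before, the pattern is contained in the text obtained by lengthening the cores. ∎

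**Proposition 10.** *Suppose that a staircase network has $k$ cells, and that each cell $C$ has a core of length $m_C\ge4k+1$. Then the number of embeddings of its pattern in its text is*
$$\sum_{A}\ \prod_{C\in A}(m_C+1),$$
*where $A$ ranges over the antichains of $P$, including the empty one.*

*Proof.* By Lemma 1, an embedding amounts to omitting one point from each cell so that, for every link $C\to C'$, the front tip of $C$ or the back tip of $C'$ is omitted. Let $U$ be the set of cells that keep their front tips. If $C\in U$ and $C\to C'$, then $C'$ omits its back tip, so $C'\in U$. Thus $U$ is an up-set of $P$.

Conversely, fix an up-set $U$. The cells outside $U$ must omit their front tips, and the non-minimal cells of $U$ must omit their back tips. These omissions satisfy every link. A minimal cell $C$ of $U$ may therefore omit any of its $m_C+1$ points other than the front tip. Since up-sets correspond bijectively to their antichains of minimal elements, the formula follows. ∎

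In the next theorem, #P-completeness is with respect to polynomial-time Turing reductions.

**Theorem 11.** *Counting the embeddings of $\pi$ in $\tau$ is #P-complete when both avoid $321$, and also when both are skew-merged and avoid $2413$. For $\pi,\tau\in\mathrm{Av}(\sigma)$, it is polynomial if $\sigma\in\{1,12,21,132,213,231,312\}$ and #P-complete otherwise.*

*Proof.* Counting the vertex covers of a planar graph $G$ is #P-complete [12]. By [11], we can compute in polynomial time a *visibility representation* of $G$ with integer coordinates of linear size. Here the vertices are disjoint horizontal segments $[a_v,b_v]\times\{h_v\}$. An edge $uv$ with $h_u<h_v$ is a vertical segment $\{t\}\times[h_u,h_v]$ that ends on the segments of $u$ and $v$ and meets no other vertex segment. Edge segments have disjoint interiors. We may assume that all coordinates are positive multiples of four.

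Take a sufficiently large staircase, straight or spiral. For each vertex $v$, make the path of links
$$c(h_v,t)\to c(h_v+1,t)\to c(h_v,t+1)\qquad(a_v-1\le t\le b_v),$$
and call its first cell $X_v$. For each edge $e=uv$, drawn as $\{t\}\times[h_u,h_v]$, put $Y_e=c(h_v-1,t)$ and make the links
$$c(h_u+1,t)\to c(h_u+2,t)\to\dots\to Y_e,\qquad c(h_v,t-1)\to Y_e .$$

The vertex paths are disjoint. A cell $c(i,t)$ of this edge path with $h_u+2\le i\le h_v-1$ lies on no other edge path. Nor does it lie on the path of a vertex $w$, since that would give $h_u<h_w<h_v$ and $a_w\le t\le b_w$. It follows that the only relations of $P$ among the cells $X_v$ and $Y_e$ are $X_v<Y_e$ for $v$ an end of $e$.

Give weight $x$ to each $X_v$, weight $y$ to each $Y_e$, and weight $z$ to every other cell. Let $Z(x,y,z)$ be the sum, over all antichains of $P$, of the product of their weights. If there are $k$ cells, then $Z$ has degree at most $k$ in each variable. By Proposition 10, its value at any integer point of $[4k+2,5k+2]^3$ is the number of embeddings for an instance of polynomial size. These $(k+1)^3$ values determine $Z$ by interpolation, in polynomial time. Finally,
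$$Z(1,-1,0)=\sum_{S\subseteq V(G)}\ \sum_{T\subseteq E(G-S)}(-1)^{|T|}.$$
The inner sum is $1$ if $S$ is a vertex cover and $0$ otherwise. With Observation 9, this proves the first assertion.

For the seven listed permutations, the members of $\mathrm{Av}(\sigma)$ are separable, and the counting algorithm of [4] applies. By the Erdős–Szekeres theorem, any other $\sigma$ either contains $321$ or $123$, or is one of $2143$, $3412$, $2413$ and $3142$. Skew-merged permutations avoid $2143$ and $3412$. So in every case $\mathrm{Av}(\sigma)$ contains a symmetry of one of the two hard classes. ∎

## 5. Further remarks

The hardness of counting in $\mathrm{Av}(321)$ does not pass to any smaller class. Jelínek and Kynčl [7] showed that the incidence graphs of the permutations in a proper subclass have bounded treewidth, and the occurrences of such patterns can be counted in polynomial time [3].

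Our reduction for the decision problem turns a planar formula of size $n$ into a text of length $O(n^6)$. It therefore gives only weak quantitative bounds. For the principal classes that they treat, Jelínek, Opler and Pekárek [8] exclude running time $2^{o(N/\log N)}$ on texts of length $N$, assuming the exponential time hypothesis. We have not determined the best possible running times in the five new cases. They may differ from one another: the flips used for $1432$ can put the legs in any order, whereas our other constructions keep to a planar arrangement.

Beyond principal classes, the boundary already runs between closely related examples. Pattern matching is polynomial in $\mathrm{Av}(2413,3142)$ [4] and in $\mathrm{Av}(2143,3412)$ [2], but by Theorem 5 it is NP-complete in $\mathrm{Av}(2413,3412)$.

**Question 12.** *For which pairs $\sigma,\rho$ of permutations of length four is $\mathrm{Av}(\sigma,\rho)$-PPM NP-complete?*
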